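\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thmstar}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the partial classification of\vspace{0.5ex}\\ Baumslag-Solitar group factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Meesschaert and Vaes showed that for $2 \leq n < |m|$, the stable isomorphism class of the II$_1$ factor $L(\BS(n,m))$ determines the number $n/|m|$. We give a short proof that needs neither deformation/rigidity theory nor measured equivalence relations. Explicit almost central elements show that two natural traces are semifinite, and $n/|m|$ is read off from the Radon-Nikodym derivative of one with respect to the other.
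\end{abstract}

\section{Introduction and statement of the main result}

How much the II$_1$ factor $L(\Gamma)$ retains of a group $\Gamma$ with infinite conjugacy classes (icc) depends strongly on the group. All countably infinite amenable icc groups give the same factor (\cite{Co75}), while certain generalized wreath products can be recovered completely (\cite{IPV10}). This article concerns the groups
$$\BS(n,m) = \langle a,b \mid b a^n b^{-1} = a^m \rangle$$
of Baumslag and Solitar (\cite{BS62}), in the range $2 \leq n < |m|$, where they are nonamenable and icc (\cite[Exemple 2.4]{St05}).

Stalder proved in \cite{St05} that these groups are inner amenable, and Ozawa observed that their factors have property Gamma (see the introduction of \cite{Ki12}). By \cite{Fi10}, the factors are prime and contain no Cartan subalgebra. Although the groups are all measure equivalent (\cite{GPTTW26}), the following theorem of Meesschaert and Vaes distinguishes many of the factors. Two II$_1$ factors are \emph{stably isomorphic} if one of them is isomorphic with a corner of the other.

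\begin{thmstar}[\cite{MV13}]\label{thm.main}
Suppose that the integers $n,m,n',m'$ satisfy $2 \leq n < |m|$ and $2 \leq n' < |m'|$, and that the factors $L(\BS(n,m))$ and $L(\BS(n',m'))$ are stably isomorphic. Then $n/|m| = n'/|m'|$.
\end{thmstar}

The proof in \cite{MV13}, which is the only earlier one that we know, has two parts. The first locates the subalgebra $L(\langle a \rangle)$ up to Popa's intertwining relation (\cite{Po03}). It realizes the factor as a corner of an amalgamated free product and applies a theorem of Chifan and Houdayer (\cite{CH08}), which in turn builds on \cite{IPP05,Po06}. The second part constructs an equivalence relation from an abelian subalgebra, proves that mutual intertwining preserves it up to stable isomorphism, and computes its type to be III$_{n/|m|}$.

We replace both parts by direct arguments. Beyond the basic theory of II$_1$ factors, we only quote the icc property, the existence of the Bass-Serre tree, and the Radon-Nikodym theorem for traces.

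Here is an outline. A stable isomorphism provides a Hilbert space with commuting representations of the two groups. Let $U$ and $V$ be the unitaries representing their first generators. The commutant $\{U,V\}'$ carries two traces $\Tr_U$ and $\Tr_V$, which measure dimension over the two copies of $L(\Z)$. The main point is that both traces are semifinite. The reason is that the normalized sum of the elements $a^s$, with $s$ running through a long geometric progression of ratio $m/n$, is almost central, \emph{wherever the progression starts}. Almost central elements of the second factor are close to its own copy of $L(\Z)$, and averaging over the starting point produces enough operators of finite trace. We can therefore form the derivative $D(U,V)$ of $\Tr_U$ with respect to $\Tr_V$. It satisfies $D(U^r,V^s) = |r/s| \, D(U,V)$. So the defining relations force the two groups to scale $D(U,V)$ by the powers of $|m|/n$ and of $|m'|/n'$, and the theorem follows in a few lines.

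Several ingredients have predecessors. Lemma \ref{lem.gap} is an instance of the paradoxical decomposition argument of Murray and von Neumann (\cite{MvN43}); for conjugation invariant means on general nonascending HNN extensions, see \cite[Section 5]{DTW19}. The geometric progressions are the sets behind Stalder's inner amenability theorem, and Lemma \ref{lem.central} is a variant of Ozawa's observation. Central sequences have been used before to compare two decompositions of a factor, e.g.\ in \cite{Io06}, and the averaging of a finite trace operator comes from \cite{Ch79,Po03}. The operator $D(U,V)$ takes over the role of the Radon-Nikodym cocycles in \cite{Ki11,MV13}, and our last step imitates Connes's $T$-invariant (\cite{Co73}). Left and right dimensions were used for crossed products by Baumslag-Solitar groups in \cite{Me15}.

\section{Preliminaries}

We regard a group $\Gamma$ as a group of unitaries in $L(\Gamma)$. The trace preserving conditional expectation onto a subalgebra $A$ is written $E_A$, and so is its extension to $L^2$. For families $x_{\ell,k}$ and $y_{\ell,k}$ in a II$_1$ factor, indexed by integers $\ell,k \geq 1$, we write
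$$x_{\ell,k} \approx y_{\ell,k} \quad\text{if}\quad \lim_{\ell \to \infty} \; \limsup_{k \to \infty} \; \|x_{\ell,k} - y_{\ell,k}\|_2 = 0 \; .$$
This equivalence relation is compatible with finite sums and with left and right multiplication by fixed elements. It does not depend on the normalization of the trace.

\subsection{Almost central elements}

In this subsection, $\Gamma = \BS(n,m)$ with $2 \leq n < |m|$, and $A = L(\langle a \rangle)$. We first show that almost central elements of $L(\Gamma)$ are close to $A$, and then exhibit many of them.

\begin{lemma}\label{lem.gap}
Every $y \in L(\Gamma)$ satisfies
$$\|y - E_A(y)\|_2^2 \leq 2 \, \|y\|_2 \, \bigl( \|[a,y]\|_2 + 2 \, \|[b,y]\|_2 \bigr) \; .$$
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on its Bass-Serre tree (\cite[Section I.5]{Se80}). This tree has a vertex $o$ with stabilizer $\langle a \rangle$, whose neighbors are the $|m|+n$ distinct vertices $a^i b o$, $0 \leq i < |m|$, and $a^j b^{-1} o$, $0 \leq j < n$. Put $X = \Gamma - \langle a \rangle$. Let $S_\pm$ be the set of $g \in X$ such that the geodesic from $o$ to $go$ contains $b^{\pm 1} o$, and put $S = S_+ \sqcup S_-$. We claim that
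\begin{equation}\label{eq.paradox}
a S a^{-1} \subset X - S \quad\text{and}\quad b (X - S_-) b^{-1} \subset S_+ \; .
\end{equation}
If $g \in S$, the geodesic from $o$ to $aga^{-1}o = ago$ leaves $o$ through $abo$ or $ab^{-1}o$. Since $n,|m| \geq 2$, this gives the first inclusion. If $g \in X - S_-$, the geodesic from $b^{-1}o$ to $go$ contains $o$ and has length at least $2$. So the geodesic from $o$ to $bgo$ contains $bo$ and has length at least $2$. As $bgb^{-1}o$ is a neighbor of $bgo$, the geodesic from $o$ to $bgb^{-1}o$ still contains $bo$. This proves the claim.

Write $y = \sum_g y_g \, g$ and put $\mu(Y) = \sum_{g \in Y} |y_g|^2$ for $Y \subset \Gamma$. Projecting $y$ and $g^{-1} y g$ onto $\ell^2(Y)$, we get
$$|\mu(gYg^{-1}) - \mu(Y)| \leq \eps_g := 2 \, \|y\|_2 \, \|[g,y]\|_2 \; .$$
So \eqref{eq.paradox} yields $2\mu(S) \leq \mu(X) + \eps_a$ and $\mu(X) \leq \mu(S) + \eps_b$. Hence $\mu(X) \leq \eps_a + 2 \eps_b$, which is the required inequality.
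\end{proof}

\begin{lemma}\label{lem.central}
For $\ell,k \geq 1$, define
\begin{equation}\label{eq.x}
x_{\ell,k} := \frac{1}{\sqrt{\ell}} \sum_{j=1}^{\ell} a^{k \, n^j m^{\ell-j}} \; .
\end{equation}
\begin{enumerate}
\item We have $\|x_{\ell,k}\|_2 = \|1\|_2$. For fixed $\ell$, the elements $x_{\ell,k}^* x_{\ell,k} = x_{\ell,k} x_{\ell,k}^*$ tend $\sigma$-weakly to $1$ as $k \to \infty$.
\item For every $z \in L(\Gamma)$, we have $z \, x_{\ell,k} \approx x_{\ell,k} \, z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The $\ell$ integers $n^j m^{\ell-j}$ are distinct, because $n \neq |m|$. So it suffices to expand the product and to note that $a^s \to 0$ $\sigma$-weakly as $|s| \to \infty$.

2. The element $x_{\ell,k}$ commutes with $a$. Conjugation by $b$ replaces $j$ by $j-1$ in \eqref{eq.x}, so that $\|[b,x_{\ell,k}]\| \leq 2/\sqrt{\ell}$. This proves the statement for all $z_0$ in the group algebra $\C\Gamma$. For arbitrary $z$, statement 1 gives
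$$\limsup_{k \to \infty} \|[z - z_0, x_{\ell,k}]\|_2 \leq 2 \, \|z - z_0\|_2 \quad\text{for every}\;\; \ell \; ,$$
and we can choose $z_0 \in \C\Gamma$ making the right hand side as small as we wish.
\end{proof}

\subsection{The trace on the commutant of a unitary}

We recall the usual dimension trace of an $L(\Z)$-module. Let $U$ be a unitary on a Hilbert space $\cH$. Call a countable family $(\xi_i)$ in $\cH$ a \emph{$U$-frame} if
$$\|\eta\|^2 = \sum_i \sum_{k \in \Z} |\langle \eta, U^k \xi_i \rangle|^2 \quad\text{for all}\;\; \eta \in \cH \; .$$
Assume that a $U$-frame exists. For positive $T \in \{U\}'$, put
$$\Tr_U(T) := \sum_i \langle T \xi_i, \xi_i \rangle \in [0,+\infty] \; .$$
If $(\eta_j)$ is also a $U$-frame and $T \in \{U\}'$ is arbitrary, then
$$\sum_i \|T\xi_i\|^2 = \sum_{i,j,k} |\langle T \xi_i, U^k \eta_j \rangle|^2 = \sum_j \|T^* \eta_j\|^2 \; .$$
So $\Tr_U$ is a trace on $\{U\}'$ and does not depend on the frame. By its definition, it is faithful, normal and weakly lower semicontinuous. For every integer $r \neq 0$, the vectors $U^j \xi_i$, $0 \leq j < |r|$, form a $U^r$-frame. Therefore,
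\begin{equation}\label{eq.power}
\Tr_{U^r}(T) = |r| \, \Tr_U(T) \quad\text{for all positive}\;\; T \in \{U\}' \; .
\end{equation}

A normal trace on a von Neumann algebra $\cC \subset \operatorname{B}(\cH)$ is \emph{semifinite} exactly when $0$ is the only vector of $\cH$ that is annihilated by all positive elements of finite trace. We use the classical Radon-Nikodym theorem for such traces, which is the tracial case of \cite[Theorem 5.12]{PT73}.

\begin{theorem}\label{thm.RN}
Let $\Tr_1$ and $\Tr_2$ be faithful normal semifinite traces on a von Neumann algebra $\cC$. There is a unique positive, injective, self-adjoint operator $D$, affiliated with the center of $\cC$, such that $\Tr_1(T) = \Tr_2(DT)$ for all positive $T \in \cC$. Here $\Tr_2(DT)$ means $\sup_{t > 0} \Tr_2(\min(D,t) \, T)$.
\end{theorem}

\section{The derivative associated to two commuting unitaries}

Let $U$ and $V$ be commuting unitaries on $\cH$. We call $(U,V)$ a \emph{semifinite pair} if both unitaries admit a frame and if the restrictions of $\Tr_U$ and $\Tr_V$ to $\{U,V\}'$ are semifinite. The center of $\{U,V\}'$ is the abelian algebra $\{U,V\}''$. So Theorem \ref{thm.RN} provides a unique operator $D(U,V)$, affiliated with $\{U,V\}''$, such that
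$$\Tr_U(T) = \Tr_V(D(U,V) \, T) \quad\text{for all positive}\;\; T \in \{U,V\}' \; .$$
No choices are involved. Hence, for every unitary $W$ on $\cH$,
\begin{equation}\label{eq.natural}
W \, D(U,V) \, W^* = D(WUW^*, WVW^*) \; .
\end{equation}

\begin{lemma}\label{lem.scale}
If $(U,V)$ is a semifinite pair and $r,s$ are nonzero integers, then $(U^r,V^s)$ is a semifinite pair and $D(U^r,V^s) = |r/s| \, D(U,V)$.
\end{lemma}

\begin{proof}
We have $\{U,V\}' \subset \{U^r,V^s\}'$. By \eqref{eq.power}, positive elements of $\{U,V\}'$ that are finite for $\Tr_U$, resp.\ $\Tr_V$, are finite for $\Tr_{U^r}$, resp.\ $\Tr_{V^s}$. So $(U^r,V^s)$ is semifinite. The operator $D_0 = D(U^r,V^s)$ is affiliated with $\{U^r,V^s\}'' \subset \{U,V\}''$. For positive $T \in \{U,V\}'$, we can thus apply \eqref{eq.power} twice and find
$$|r| \, \Tr_U(T) = \Tr_{U^r}(T) = \Tr_{V^s}(D_0 T) = |s| \, \Tr_V(D_0 T) \; .$$
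By uniqueness, $D(U,V) = |s/r| \, D_0$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

Write
$$\Gamma = \langle a,b \mid b a^n b^{-1} = a^m \rangle \quad\text{and}\quad \Lambda = \langle c,d \mid d c^{n'} d^{-1} = c^{m'} \rangle \; .$$
The hypothesis gives a II$_1$ factor $(P,\tau)$, nonzero projections $p,q \in P$ and identifications $L(\Gamma) = pPp$ and $L(\Lambda) = qPq$. All inner products and $2$-norms below are taken with respect to $\tau$, which restricts to a multiple of the canonical trace on either corner. On $\cH = p L^2(P) q$, consider the commuting unitary representations
$$\lambda(g) \xi = g \xi \quad (g \in \Gamma) \qquad\text{and}\qquad \rho(h) \xi = \xi h^{-1} \quad (h \in \Lambda) \; .$$
They generate the left action of $pPp$ and the right action of $qPq$, which are faithful and are each other's commutant. Put $U = \lambda(a)$ and $V = \rho(c)$. The antiunitary $\xi \mapsto \xi^*$ from $\cH$ onto $q L^2(P) p$ interchanges the roles of the two groups.

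\begin{proposition}\label{prop.semifinite}
The pair $(U,V)$ is semifinite.
\end{proposition}

\begin{proof}
Cutting $q$ into pieces of trace at most $\tau(p)$, we find finitely many partial isometries $v_i \in pPq$ with $\sum_i v_i^* v_i = q$. For $\eta \in \cH$, Parseval's identity in $L^2(pPp)$ gives
$$\|\eta\|_2^2 = \sum_i \|\eta v_i^*\|_2^2 = \tau(p)^{-1} \sum_i \sum_{g \in \Gamma} |\langle \eta, g v_i \rangle|^2 \; .$$
So the vectors $\tau(p)^{-1/2} g v_i$, with $g$ running through representatives of $\langle a \rangle \backslash \Gamma$, form a $U$-frame. By symmetry, there is a $V$-frame, and it suffices to prove that $\Tr_V$ is semifinite on $\{U,V\}'$.

Let $\xi \in \cH$ be annihilated by all positive $T \in \{U,V\}'$ with $\Tr_V(T) < \infty$. Fix $w \in pPq$. Since $pPq$ is dense in $\cH$, we only have to show that $\langle \xi,w \rangle = 0$. Put $B = L(\langle c \rangle) \subset qPq$ and define $x_{\ell,k} \in pPp$ by \eqref{eq.x}.

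\medskip\noindent
\emph{Step 1. For every $\ell$, we have $\liminf_{k \to \infty} \|E_B(w^* x_{\ell,k} \, \xi)\|_2 = 0$.}

The formula $T_0 \eta = w E_B(w^* \eta)$ defines a bounded operator on $\cH$ that commutes with $V$ and satisfies
$$\langle T_0 \eta, \eta \rangle = \|E_B(w^* \eta)\|_2^2 = \tau(q)^{-1} \sum_{k \in \Z} |\langle V^k \eta, w \rangle|^2 \; .$$
Summing over the vectors $\eta$ of a $V$-frame, we get $\Tr_V(T_0) = \tau(q)^{-1} \|w\|_2^2 < \infty$. The averages
$$T_K = \frac{1}{2K+1} \sum_{|k| \leq K} U^{-k} T_0 U^k$$
are positive, are bounded in norm by $\|T_0\|$ and have the same trace as $T_0$. Every weak limit point of $(T_K)$ commutes with $U$ and $V$, has finite trace by lower semicontinuity, and therefore annihilates $\xi$. Writing $\vphi(k) = \|E_B(w^* a^k \xi)\|_2^2$, we conclude that
$$\frac{1}{2K+1} \sum_{|k| \leq K} \vphi(k) = \langle T_K \xi, \xi \rangle \to 0 \; .$$
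Since $\vphi \geq 0$, also $K^{-1} \sum_{k=1}^K \vphi(ks) \to 0$ for every integer $s \neq 0$. By the Cauchy-Schwarz inequality,
$$\|E_B(w^* x_{\ell,k} \, \xi)\|_2^2 \leq \sum_{j=1}^{\ell} \vphi(k \, n^j m^{\ell-j}) \; .$$
So the Ces\`aro means in $k$ of the left hand side tend to zero, and Step 1 follows.

\medskip\noindent
\emph{Step 2. The elements $y_{\ell,k} := \sum_i v_i^* x_{\ell,k} v_i \in qPq$ are uniformly bounded in $\|\cdot\|_2$ and satisfy $x_{\ell,k} \, w \approx w \, E_B(y_{\ell,k})$.}

The bound follows from Lemma \ref{lem.central}.1. For every $v \in pPq$, we have $v v_i^* \in pPp$, so that Lemma \ref{lem.central}.2 gives
\begin{equation}\label{eq.transfer}
v \, y_{\ell,k} = \sum_i (v v_i^*) \, x_{\ell,k} \, v_i \approx \sum_i x_{\ell,k} \, v v_i^* v_i = x_{\ell,k} \, v \; .
\end{equation}
For $h \in \Lambda$, we apply this to $v = v_i h$ and obtain
$$h \, y_{\ell,k} = \sum_i v_i^* (v_i h) \, y_{\ell,k} \approx \sum_i v_i^* x_{\ell,k} \, v_i h = y_{\ell,k} \, h \; .$$
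Lemma \ref{lem.gap}, applied to the group $\Lambda$, now says that $y_{\ell,k} \approx E_B(y_{\ell,k})$. Together with \eqref{eq.transfer} for $v = w$, this proves Step 2.

\medskip\noindent
To conclude, write
$$\langle x_{\ell,k} \, \xi, x_{\ell,k} \, w \rangle = \bigl\langle x_{\ell,k} \, \xi \, , \, x_{\ell,k} \, w - w E_B(y_{\ell,k}) \bigr\rangle + \bigl\langle E_B(w^* x_{\ell,k} \, \xi) \, , \, y_{\ell,k} \bigr\rangle \; .$$
Fix $\ell$ and let $k \to \infty$. By Lemma \ref{lem.central}.1, the left hand side tends to $\langle \xi,w \rangle$ and $\|x_{\ell,k} \, \xi\|_2$ tends to $\|\xi\|_2$. By Step 1, the last term tends to zero along a subsequence. Hence,
$$|\langle \xi,w \rangle| \leq \|\xi\|_2 \; \limsup_{k \to \infty} \|x_{\ell,k} \, w - w E_B(y_{\ell,k})\|_2 \; .$$
Letting $\ell \to \infty$ and using Step 2, we get $\langle \xi,w \rangle = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
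By Proposition \ref{prop.semifinite}, the operator $D = D(U,V)$ is defined. Conjugation by $\lambda(b)$ carries the pair $(U^n,V)$ to $(U^m,V)$, and conjugation by $\rho(d)$ carries $(U,V^{n'})$ to $(U,V^{m'})$. So \eqref{eq.natural} and Lemma \ref{lem.scale} give
\begin{equation}\label{eq.scaling}
\lambda(b) \, D \, \lambda(b)^* = \frac{|m|}{n} \, D \qquad\text{and}\qquad \rho(d) \, D \, \rho(d)^* = \frac{n'}{|m'|} \, D \; .
\end{equation}
The unitaries $D^{it}$, $t \in \R$, belong to $\{U,V\}''$ and thus commute with $\lambda(a)$ and $\rho(c)$.

Take $t \in \R$ with $(|m'|/n')^{it} = 1$. By \eqref{eq.scaling}, $D^{it}$ commutes with all of $\rho(\Lambda)$. It is therefore the left multiplication by a unitary $u \in L(\Gamma)$, and we have
$$a u a^{-1} = u \qquad\text{and}\qquad b u b^{-1} = (|m|/n)^{it} \, u \; .$$
It follows that the absolute values of the Fourier coefficients of $u$ are constant on the conjugacy classes of $\Gamma$. Since $\Gamma$ is icc, $u$ is a scalar, and hence $(|m|/n)^{it} = 1$. The converse implication holds by symmetry. So,
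$$\frac{2\pi}{\log(|m|/n)} \, \Z = \frac{2\pi}{\log(|m'|/n')} \, \Z \; .$$
Both logarithms are positive, and we conclude that $n/|m| = n'/|m'|$.
\end{proof}

\end{document}
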